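\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the lower bound for superpatterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$k$-superpattern} is a permutation in which all $k!$ patterns of length $k$ occur. Chroman, Kwan and Singhal disproved a conjecture of Arratia by showing that a permutation shorter than $(1.000076/e^2)k^2$ contains only $o(k!)$ of these patterns. We give a short and elementary proof of their theorem, consisting of one injection and one product of geometric series. The proof also raises the constant $1.000076$ to $1.0003$.
\end{abstract}

\section{Introduction}

An \emph{occurrence} of $\pi\in S_k$ in $\sigma\in S_n$ is a sequence of indices $t_1<\dots<t_k$ for which $\sigma(t_1),\dots,\sigma(t_k)$ are in the same relative order as $\pi(1),\dots,\pi(k)$. If there is one, then $\sigma$ \emph{contains the pattern} $\pi$. If $\sigma$ contains every $\pi\in S_k$, it is called a \emph{$k$-superpattern}.

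The problem of finding the shortest $k$-superpattern goes back to Arratia~\cite{Arratia}. Different patterns have different occurrences, so the length $n$ of a $k$-superpattern satisfies $\binom nk\ge k!$, and hence $n\ge(1/e^2-o(1))k^2$. Arratia conjectured that $1/e^2$ is the correct constant. His upper bound of $k^2$ was lowered by Eriksson, Eriksson, Linusson and W\"astlund~\cite{EELW}, by Miller~\cite{Miller}, and by Engen and Vatter~\cite{EV}, who reached $\lceil (k^2+1)/2\rceil$. Hunter~\cite{Hunter} has announced a further improvement to $\frac{15}{32}k^2+O(k)$.

Chroman, Kwan and Singhal~\cite{CKS} refuted Arratia's conjecture. Their main theorem says that if $n<(1.000076/e^2)k^2$, then every $\sigma\in S_n$ misses almost all patterns of length $k$. We are not aware of any other proof of this theorem, or of any later improvement. Here we prove it, in a slightly stronger form, by a much shorter argument.

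\begin{thm}\label{thm:main}
If $n<(1.0003/e^2)k^2$, then the number of patterns $\pi\in S_k$ contained in any $\sigma\in S_n$ is at most $e^{-\Omega(k)}\,k!=o(k!)$. Consequently, for large $k$, every $k$-superpattern has length at least $(1.0003/e^2)k^2$.
\end{thm}

Our starting point is the central idea of~\cite{CKS}. Suppose that a pattern $\pi$ is described by an occurrence $t_1<\dots<t_k$. If $i$ is even and the \emph{width} $t_{i+1}-t_{i-1}$ exceeds $k$, then one may record the value $\pi(i)$, which has only $k$ possibilities, in place of the index $t_i$. Most of the work in~\cite{CKS} goes into measuring the resulting saving. Occurrences are divided according to whether they have many large widths. Those that do are handled by double counting. The others are shown to be rare, using a coupling with a random point of a simplex, a representation of that point by exponential random variables, and two Chernoff bounds.

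The new step is to store the value \emph{as an index}: we replace $t_i$ by $t_{i-1}+\pi(i)$. A width larger than $k$ leaves room for this. The code of a pattern is then again an increasing sequence of $k$ indices, but now every second gap is at most $k$. That condition does not involve $\sigma$, and it constrains each gap separately, so the possible codes are easy to count. In particular, we never need to know how many widths are large. We give the encoding in Section~\ref{sec:encoding} and the count in Section~\ref{sec:gaps}.

A second result of~\cite{CKS} concerns universal sequences over alphabets of size close to $k$. We do not discuss that problem, for which Hunter~\cite{Hunter} has since proved an asymptotically tight bound.

\section{Upper-bounding the number of patterns}\label{sec:encoding}

Call a sequence of integers $1\le s_1<\dots<s_k\le n$ \emph{tight} if $s_i-s_{i-1}\le k$ for every even $i\le k$, and put
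\[
\delta=e^{-e^2}=0.000617\ldots.
\]
We will deduce Theorem~\ref{thm:main} from the following estimate, which is proved in Section~\ref{sec:gaps}.

\begin{lem}\label{lem:count}
For all positive integers $n$ and $k$, the number of tight sequences is at most
\[
e^{e^2n/k}\,(k/e^2)^k\,(1-\delta)^{\lfloor k/2\rfloor}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We inject the patterns of $\sigma$ into the tight sequences. For each $\pi\in S_k$ contained in $\sigma$, choose an occurrence $t_1<\dots<t_k$, and set $t_{k+1}=n+1$. Let $I$ be the set of even $i\le k$ with $t_{i+1}-t_{i-1}>k$. Define $\phi(\pi)=(s_1,\dots,s_k)$ by
\[
s_i=\begin{cases}
t_{i-1}+\pi(i)&\text{if }i\in I,\\
t_i&\text{if }i\notin I.
\end{cases}
\]

This sequence is tight. Indeed, $s_i=t_i$ for odd $i$, while for even $i$ we have
\begin{align*}
t_{i-1}&<s_i\le t_{i-1}+k<t_{i+1}&&\text{if }i\in I,\\
t_{i-1}&<s_i<t_{i+1}\le t_{i-1}+k&&\text{if }i\notin I.
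\end{align*}

Moreover, $\pi$ can be recovered from $\phi(\pi)$ and $\sigma$. The odd-indexed terms are unchanged, so they determine $I$. For $i\in I$ we read off $\pi(i)=s_i-s_{i-1}$. The values $\pi(i)$ with $i\notin I$ are the remaining elements of $\{1,\dots,k\}$, arranged in the same relative order as the corresponding numbers $\sigma(s_i)=\sigma(t_i)$. Hence $\phi$ is injective.

Now apply Lemma~\ref{lem:count}. Since $e^2n/k<1.0003k$, $1-\delta\le e^{-\delta}$ and $(k/e)^k\le k!$, the number of patterns of length $k$ in $\sigma$ is at most
\[
e^{1.0003k}\,(k/e^2)^k\,e^{-\delta(k-1)/2}\le e^{0.0003k-\delta(k-1)/2}\,k!.
\]
This is $e^{-\Omega(k)}\,k!$, because $\delta/2>0.000308$.
\end{proof}

\section{Short gaps in increasing sequences}\label{sec:gaps}

It remains to count tight sequences. We use the standard device of bounding a count by a value of its generating function, which also underlies Chernoff bounds (see for example~\cite[Chapter~IV]{FS}).

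\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $x=e^{-e^2/k}$, so that $0<x<1$ and $x^k=\delta$. A tight sequence is determined by its \emph{gaps} $a_i=s_i-s_{i-1}$ for $1\le i\le k$, where $s_0=0$. These are positive integers, with $a_i\le k$ for even $i$. Their sum is $s_k\le n$, so $x^{a_1+\dots+a_k-n}\ge1$. Summing this weight over all positive integer vectors $(a_1,\dots,a_k)$ with $a_i\le k$ for even $i$, we find that the number of tight sequences is at most
\[
x^{-n}\Bigg(\sum_{a=1}^{\infty}x^a\Bigg)^{\lceil k/2\rceil}\Bigg(\sum_{a=1}^{k}x^a\Bigg)^{\lfloor k/2\rfloor}
=e^{e^2n/k}\left(\frac{x}{1-x}\right)^{k}(1-\delta)^{\lfloor k/2\rfloor}.
\]
Finally, $x/(1-x)=1/(e^{e^2/k}-1)\le k/e^2$.
\end{proof}

\section{Concluding remarks}

The numerical value of $\delta$ is used only in the last line of the proof of Theorem~\ref{thm:main}, and the same proof works with any constant below $1+\delta/2$ in place of $1.0003$. The original constant $1.000076$ can be checked by hand: from $e<3$ and $e^2<8$ we get $\delta/2>3^{-8}/2=1/13122>0.000076$.

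Chroman, Kwan and Singhal~\cite[Section~6]{CKS} anticipated that a sharper analysis of their idea would give a small improvement. Our gain is small for the same reason as theirs: the encoding saves only at gaps longer than $k$, whereas the average gap is about $k/e^2$. On the other hand, there are permutations of length $(1/4+o(1))k^2$ that contain almost all patterns of length $k$~\cite{EELW}. The best constant that could replace $1.0003/e^2\approx0.1354$ in Theorem~\ref{thm:main} is therefore at most $1/4$, and we do not know its value.

\end{document}
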